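\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\smax}{\sigma_{\max}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Gr}{Gr}

\title{The Alexander polynomial as an $F$-polynomial: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bazier-Matte and Schiffler attached a quiver representation $T(i)$ to each
segment $i$ of a prime link diagram, and proved that its $F$-polynomial
specializes to the Alexander polynomial. We give a short proof of this theorem,
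starting from Alexander's determinant. One Kauffman state can be read off from
the matrices of $T(i)$, and a single system of inequalities then describes both
the subrepresentations and all the states. The proof uses neither the clock
theorem nor the state sum formula, and it gives the identity for every connected
diagram. For prime diagrams, the isomorphism between the lattice of states and
the lattice of submodules follows as well.
\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the theorem of Bazier-Matte and Schiffler \cite{BMS}
that computes the Alexander polynomial from a quiver representation. The segments
of an oriented link diagram $K$ are the vertices of a quiver $Q$, which carries a
potential with Jacobian algebra $B$. Given a segment $i$, one peels the diagram
in layers, starting from $i$, and builds from these layers a representation
$T(i)$ of $Q$. Its $F$-polynomial is
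\[
F_{T(i)}=\sum_{\mathbf e}\chi\bigl(\Gr_{\mathbf e}(T(i))\bigr)\,\y^{\mathbf e},
\]
where $\Gr_{\mathbf e}$ is the variety of subrepresentations with dimension
vector $\mathbf e$. Let $F_{T(i)}|_t$ be the result of substituting
$y_j=-t^{\varepsilon_j}$, where
\begin{equation}\label{eq spec}
\varepsilon_j=\begin{cases}
1&\text{if $j$ starts as an under-strand and ends as an over-strand,}\\
-1&\text{if $j$ starts as an over-strand and ends as an under-strand,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The Alexander polynomial $\Delta_K$ is only defined up to a signed power of $t$,
and $\doteq$ denotes equality up to such a factor.

\begin{theorem}\label{thm main}
For every connected oriented link diagram $K$ and every segment $i$,
\[
\Delta_K\doteq F_{T(i)}|_t .
\]
If $K$ is a prime diagram, then $T(i)$ is a $B$-module.
\end{theorem}

This contains \cite[Theorem 1.1]{BMS}. That theorem is stated for diagrams of
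prime links, and its proof uses that the diagram itself is prime
\cite[Lemma 5.1]{BMS}. The identity above needs neither hypothesis. We also
recover \cite[Theorem 1.2]{BMS}.

\begin{theorem}\label{thm lattice}
The Kauffman states of $K$ relative to $i$ are in bijection with the
subrepresentations of $T(i)$. If $K$ is prime, this bijection is a lattice
isomorphism.
\end{theorem}

The idea is the following. Each arrow $\alpha$ acts on $T(i)$ by lowering the
index of a basis vector by a number $\sigma(\alpha)\in\{0,1\}$, and $\sigma$
turns out to be a Kauffman state. A vector $h$ between $0$ and
$\underline{\dim}\,T(i)$ is the dimension vector of a subrepresentation exactly
when
\[
\sigma(\alpha)+h_k-h_j\ge0\qquad\text{for every arrow }\alpha\colon j\to k .
\]
These inequalities also say that their left-hand sides form a state. So the
terms of $F_{T(i)}$ are the terms of Alexander's determinant. The only induction
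on diagrams is in Proposition~\ref{prop states}, which shows that $\sigma$ is a
state and that the bounds on $h$ exclude no state.

\subsubsection*{Relation to other work}
The proof in \cite{BMS} starts from Kauffman's clock theorem \cite{K}. It builds
a module for every state from a sequence of transpositions and compares these
modules case by case. It quotes Kauffman's construction of the maximal state to
identify the largest of them with $T(i)$, and ends with the state sum formula and
a table of sixteen local weights. We use none of these steps. We do keep the
observation of \cite{BMS} that a crossing cycle acts as a Jordan block. The
matrices of $T(i)$ are expressed through the minimal state in
\cite[Section 2]{BMS3}.

The closest work is that of Cerulli Irelli, Fiorenza, Landi and Matteucci
\cite{CFLM}, who extend Theorem~\ref{thm lattice} to weighted plane graphs. They
treat states as cocycles and attach a representation to two states that differ by
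the coboundary of a dimension vector. This point of view is also ours, and their
invisible cycles are the unmarked cycles of Section~\ref{sect prime}. Their
argument passes through the graph of moves between states and its connected
components. M\'esz\'aros, Musiker, Sherman-Bennett and Vidinas \cite{MMSV} obtain
$\Delta_K$ from the height generating function of Propp's lattice \cite{P}, and
show by a mutation sequence that this function is the $F$-polynomial of a cluster
variable. Further models for $F_{T(i)}$, which build on \cite{BMS}, are given in
\cite{ABS}.

The remaining ingredients also have a history. Constructing the extreme states
layer by layer is Kauffman's idea \cite{K}, and a simpler proof of his clock
theorem is in \cite{GL}. Height functions come from \cite{Th,P}. Modules defined
by perfect matchings, and their submodules, are studied for dimer algebras in
\cite{CKP}. Lemma~\ref{lem sign} is Kasteleyn's parity argument \cite{Ka}, whose
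relevance to Alexander's determinant is explained in \cite{CDR}. Our contribution
is to work directly from the definition of $T(i)$, with the paths of
Proposition~\ref{prop states}(b) in place of the clock theorem. No moves between
states occur in the proof of Theorem~\ref{thm main}, and the only result from
knot theory that we quote is Alexander's determinant formula.

\medskip
Section~\ref{sect prelim} fixes notation. In Section~\ref{sect module} we recall
$T(i)$ and extract two states from it, and in Section~\ref{sect sub} we list its
subrepresentations. The identity $\Delta_K\doteq F_{T(i)}|_t$ is proved in
Section~\ref{sect main}, and the statements about prime diagrams in
Section~\ref{sect prime}. Section~\ref{sect ex} contains examples.

\section{Preliminaries}\label{sect prelim}

\subsection{Link diagrams}
We regard a diagram $K$ as a connected $4$-valent graph on the sphere, with loops
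allowed. It has $n$ crossings, $2n$ segments and $n+2$ regions, and there are
four \emph{corners} at each crossing. In inductions we also allow a circle with
no crossing, which has one segment. The regions have a checkerboard coloring.
The diagram is \emph{prime} if no two regions share more than one segment.

We fix a segment $i$, the \emph{root}, and call the two regions beside it
\emph{starred}.

\subsection{The Alexander polynomial}
We use Alexander's definition \cite{A}; see also \cite{K2}. At each crossing,
label the corners $t,-t,1,-1$ in cyclic order, the first two being those to the
left of the under-strand. Form the $n\times n$ matrix whose entry at a crossing
$p$ and an unstarred region $R$ is the sum of the labels of the corners of $R$ at
$p$. Its determinant is $\Delta_K$, up to a signed power of $t$.

The signs alternate around each crossing. We can therefore remove them by
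negating the columns of the black regions and then negating some rows. Thus
\begin{equation}\label{eq det}
\Delta_K\doteq\det M,\qquad
M_{p,R}=\sum_{\alpha\text{ a corner of $R$ at }p}t^{\lambda(\alpha)},
\end{equation}
where $\lambda(\alpha)$ is $1$ if $\alpha$ lies to the left of the under-strand
and $0$ otherwise.

\subsection{The quiver with potential}
The vertices of $Q$ are the segments of $K$. Its arrows are the corners, each
directed clockwise around its crossing from one side of the corner to the other.
The corners at a crossing $p$ form an oriented cycle $\omega_p$, and those in a
region $R$ form an oriented cycle $\omega_R$. The quiver is embedded in the
sphere, and these cycles bound its faces. Each arrow has a crossing face on its
right and a region face on its left.

The potential is $W=\sum_p\omega_p-\sum_R\omega_R$. The algebra $B$ is the
completed path algebra of $Q$, over an algebraically closed field, modulo the
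closure of the ideal generated by the cyclic derivatives $\partial_\alpha W$.

For a function $h\colon Q_0\to\Z$ and an arrow $\alpha\colon j\to k$, we put
$\delta h(\alpha)=h_k-h_j$.

\subsection{Kauffman states}
A \emph{state} is a function $\sigma\colon Q_1\to\Z_{\ge0}$ whose sum is $0$ on
the cycles of the two starred regions and $1$ on every other cycle $\omega_p$ or
$\omega_R$. The arrows with $\sigma(\alpha)=1$ are its \emph{markers}. A state
thus matches the crossings bijectively with the unstarred regions.

\section{The link diagram module}\label{sect module}

\subsection{The layers}
We follow the corrected definition in the addendum to \cite{BMS}. Placing the
point at infinity on $i$ turns $K$ into a \emph{string} with two ends, whose
unbounded regions are the starred ones. Given strings $X,Y$ and a segment $a$ of
$X$, let $X[Y,a]$ be obtained by cutting $a$ and splicing in $Y$. The segment $a$
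is replaced by two segments $a',a''$, which are the ends of $Y$. This operation
covers both the sum and the enclosed sum of \cite{BMS}.

If two regions share two segments, a closed curve through these regions and
segments cuts out a substring. Hence $K$ fails to be prime exactly when
$K=X[Y,a]$ with crossings in both $X$ and $Y$. The \emph{boundary} of a prime
string (called atomic in \cite{BMS}) is the set of segments on its unbounded
regions, and in general
\[
\partial\bigl(X[Y,a]\bigr)=\begin{cases}
\partial X\cup\partial Y&\text{if }a\in\partial X,\\
\partial X&\text{otherwise.}
\end{cases}
\]
The diagram is peeled in rounds. In round $0$ we delete $\partial K$. What
remains, with $2$-valent points ignored, is a union of strings, and in each later
round we delete the boundaries of all remaining strings. The segments of $K$
deleted in round $r$ form the layer $K(r)$. The \emph{level} of $j\in K(r)$ is
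$d_j=r$.

The next lemma describes one round for a prime string.

\begin{lemma}\label{lem peel}
Let $K$ be prime with $n\ge2$, and let $C=K(0)\setminus\{i\}$.
\begin{itemize}
\item[(a)] The corners at a crossing lie in four different regions; in
particular, $K$ has no loops. At a crossing that meets $K(0)$, the segments in
$K(0)$ are two or three consecutive ones, and exactly two of them lie in $C$.
\item[(b)] Each $c\in C$ separates a starred region from an unstarred region
$R_c$, and $c$ is the only segment of $K(0)$ on $R_c$. Every segment outside
$K(0)$ that has an endpoint on $C$ lies on some $R_c$.
\item[(c)] Deleting $C$ and erasing the $2$-valent points gives a connected
diagram $K^\circ$ with fewer crossings, rooted at the segment containing $i$.
Its starred regions arise by merging each $R_c$ into the starred region across
$c$. Its other regions are the remaining regions of $K$.
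\end{itemize}
\end{lemma}

\begin{proof}
(a) Adjacent corners have different colors. Suppose two opposite corners at $p$
lie in one region $R$. The region of either remaining corner shares both sides of
that corner with $R$, so these two sides are the same segment. Then $K$ consists
of two loops at $p$, contrary to $n\ge2$. It follows that a crossing has at most
two starred corners. If it has two, they have different colors, so they are
adjacent and separated by $i$. The segments of $K(0)$ at the crossing are the
sides of its starred corners.

(b) The starred regions share only $i$, so $R_c$ is unstarred. Suppose a second
segment $c'\in K(0)$ lies on $R_c$. The starred regions across $c$ and $c'$ have
the same color, so they coincide, and this region shares two segments with $R_c$.
This is impossible. By (a), a segment outside $K(0)$ with an endpoint on $C$
forms a corner there with some $c\in C$, and this corner lies in $R_c$.

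(c) Delete the segments of $C$ one at a time. By (b), when $c$ is deleted it
still separates $R_c$ from a different face. So it is not a bridge, and the graph
stays connected. By (a), the crossings on $C$ become $2$-valent.
\end{proof}

The levels therefore obey the following recursion.
\begin{itemize}
\item[(L1)] If $n\le1$, then $d=0$.
\item[(L2)] If $K=X[Y,a]$, then $Y$ stays intact until the round in which $a$ is
deleted, and from then on it is peeled as it would be on its own. So $d=d^X$ on
$X$ and $d=d^X_a+d^Y$ on $Y$, where $d^X,d^Y$ are the levels in $X$ and $Y$.
\item[(L3)] If $K$ is prime and $n\ge2$, then $d=0$ on $K(0)$ and $d=1+d^\circ$
on the other segments, where $d^\circ$ is the level in $K^\circ$.
\end{itemize}

\subsection{Definition of $T(i)$}
A crossing is \emph{internal} if its four segments have the same level. By
Lemma~\ref{lem peel}(a), the internal crossings are those that end up in case
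(L1) of the recursion. Such a crossing $p$ is therefore a cut point of the string
from which its segments are deleted. Two of these segments lead to the ends of
that string, and the other two bound a domain $D(p)$ hanging from $p$. We call
the corner of $D(p)$ at $p$ a \emph{special} arrow; it is the arrow $(p,R(p))$ of
\cite{BMS}.

Thus for $n=1$ the special arrow is the corner inside the loop other than $i$.
The special arrows in (L2) are those of $X$ and $Y$, and the special arrows in
(L3) are those of $K^\circ$.

Define $\smin,\smax\colon Q_1\to\{0,1\}$ by
\begin{align*}
\smin(\alpha)=1&\iff\alpha\text{ is special or }\delta d(\alpha)<0,\\
\smax(\alpha)=1&\iff\alpha\text{ is special or }\delta d(\alpha)>0.
\end{align*}

\begin{definition}\label{def T}
The space $T(i)_j$ has basis $e_1,\dots,e_{d_j}$. An arrow $\alpha$ acts by
\[
e_r\longmapsto e_{r-\smin(\alpha)},\qquad\text{where $e_r=0$ for $r\le0$.}
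\]
\end{definition}

We shall see that $|\delta d|\le1$, so that this makes sense. The formula gives
the four matrices of \cite[Section 5.3]{BMS}: $(0\mid I)$ where the level drops,
$\binom{I}{0}$ where it rises, a nilpotent Jordan block on a special arrow, and
the identity otherwise.

\begin{remark}
In \cite[Definition 5.3]{BMS}, the segments at an internal crossing $p$ of level
$r\ge1$ are also required to lie on regions that meet $K(r-1)$. For prime $K$
this is automatic. Let $Z$ be the string from which they are deleted. Since $p$
is a cut point, one region $U$ of $Z$ contains two opposite corners at $p$, so
all four segments lie on $U$. Applying Lemma~\ref{lem peel}(c) in each round
shows that the bounded regions of $Z$ are regions of $K$, and that every segment
on an unbounded region of $Z$ lies on a region of $K$ that meets $K(r-1)$. By
Lemma~\ref{lem peel}(a), $U$ is not a region of $K$, so it is unbounded.
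\end{remark}

\subsection{The two extreme states}

\begin{proposition}\label{prop states}
Let $K$ be any connected diagram.
\begin{itemize}
\item[(a)] The functions $\smin$ and $\smax$ are states, and
$\smax=\smin+\delta d$.
\item[(b)] For every segment $j$, the quiver $Q$ has an oriented path from $i$ to
$j$ with no marker of $\smin$, and one from $j$ to $i$ with no marker of $\smax$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $\delta d$ vanishes on special arrows, the equation in (a) is equivalent to
$|\delta d|\le1$. Reflecting the diagram reverses all arrows and exchanges
$\smin$ and $\smax$. So it suffices to prove this bound and the claims about
$\smin$. In this proof, markers are those of $\smin$, and a segment is
\emph{reachable} if there is an unmarked path to it from $i$.

We use induction on $n$. For $n=0$ there is nothing to prove. For $n=1$ the only
marker lies in the only unstarred region, and the second segment is reachable
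along a starred cycle. Let $n\ge2$.

\smallskip
\emph{Case 1: $K=X[Y,a]$, with crossings in both $X$ and $Y$.}
The arrows of $K$ are those of $X$ and $Y$, and by (L2) each keeps its values of
$\delta d$ and $\smin$. The regions of $K$ are those of $X$ and $Y$, except that
the starred regions of $Y$, which contain no marker of $Y$, are merged into the
two regions beside $a$. This proves (a).

The two starred cycles of $Y$ open up into unmarked paths from $a'$ to $a''$ and
from $a''$ to $a'$. With these as detours, every unmarked path in the quiver of
$X$ or of $Y$ lifts to an unmarked path in $Q$. Hence every segment of $X$ is
reachable, including $a'$ and $a''$, and then so is every segment of $Y$.

\smallskip
\emph{Case 2: $K$ is prime.}
We use Lemma~\ref{lem peel} and (L3). By induction, $d^\circ$ is constant along
the starred cycles of $K^\circ$, and hence zero there. So all segments of $R_c$
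other than $c$ have level $1$, and only the levels $0$ and $1$ occur at a
crossing on $C$. Such a crossing has exactly one marker, namely the arrow that
enters $K(0)$. These markers are the arrows of the cycles $\omega_{R_c}$ that end
at $c$, one for each $c\in C$.

At all other crossings, $\delta d$ and $\smin$ are the same as in $K^\circ$. The
markers there occupy each unstarred region of $K^\circ$ once, and these are the
unstarred regions of $K$ other than the $R_c$. This proves (a).

The segments of $K(0)$ are reachable along the starred cycles. Starting from $c$,
the cycle $\omega_{R_c}$ visits all segments of $R_c$ before its marker, so these
are reachable too. Call a segment of $K^\circ$ \emph{long} if it consists of
several segments of $K$. The root of $K^\circ$ is long. Each piece of a long
segment has an endpoint on $C$, so it is reachable by Lemma~\ref{lem peel}(b).
For any remaining segment $j$, take an unmarked path from the root to $j$ in the
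quiver of $K^\circ$. The part after its last long segment is an unmarked path in
$Q$ from a reachable segment to $j$.
\end{proof}

\section{States and subrepresentations}\label{sect sub}

A \emph{height} is a function $h\colon Q_0\to\Z$ such that
\[
h_i=0\qquad\text{and}\qquad\sigma_h:=\smin+\delta h\ge0 .
\]

\begin{lemma}\label{lem height}
The map $h\mapsto\sigma_h$ is a bijection from heights to states, and every
height satisfies $0\le h\le d$.
\end{lemma}

\begin{proof}
The sum of $\delta h$ around any oriented cycle is zero, so $\sigma_h$ is a
state. Conversely, if $\sigma$ is a state, then $\sigma-\smin$ sums to zero
around every face of $Q$. As the sphere is simply connected,
$\sigma-\smin=\delta h$ for a unique $h$ with $h_i=0$.

Along an arrow with $\smin(\alpha)=0$, the function $h$ cannot decrease. Since
$\sigma_h=\smax-\delta(d-h)$, the function $d-h$ cannot increase along an arrow
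with $\smax(\alpha)=0$. Both functions vanish at $i$, so the two paths of
Proposition~\ref{prop states}(b) give $h_j\ge0$ and $d_j-h_j\ge0$.
\end{proof}

\begin{proposition}\label{prop sub}
Taking dimension vectors is a bijection from the subrepresentations of $T(i)$ to
the heights. It carries inclusion to the coordinatewise order.
\end{proposition}

\begin{proof}
A crossing cycle through $j$ has one marker, so it acts on $T(i)_j$ as the Jordan
block $e_r\mapsto e_{r-1}$. The invariant subspaces of this block are the spans
of initial parts of the basis. Hence every subrepresentation $L$ has the form
\[
L_j=\langle e_1,\dots,e_{h_j}\rangle,\qquad 0\le h\le d .
\]
For subspaces of this form, an arrow $\alpha\colon j\to k$ maps $L_j$ into $L_k$
if and only if $h_j-\smin(\alpha)\le h_k$. Since $d_i=0$, they form a
subrepresentation if and only if $h$ is a height. By Lemma~\ref{lem height},
every height lies in the range $0\le h\le d$.
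\end{proof}

Together, these two results give the bijection of Theorem~\ref{thm lattice}.
They also show that each $\Gr_{\mathbf e}(T(i))$ is a point or empty, so that
\begin{equation}\label{eq F}
F_{T(i)}=\sum_{h\text{ a height}}\y^h .
\end{equation}

\section{The main result}\label{sect main}

Order the rows and columns of the matrix $M$ in \eqref{eq det}. A state $\sigma$
then determines a permutation, whose sign we denote by $\sgn\sigma$. Put
$|h|=\sum_jh_j$.

\begin{lemma}\label{lem sign}
For every height $h$ we have $\sgn\sigma_h=(-1)^{|h|}\sgn\smin$.
\end{lemma}

\begin{proof}
Let $G$ be the planar dual of $Q$. Its vertices are the crossings and regions of
$K$, and its faces are quadrilaterals, one for each segment. A state is a
matching of $G$ that covers all vertices except the two starred ones, which lie
on the face $i$. The symmetric difference of $\sigma_h$ and $\smin$ is thus a
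union of disjoint cycles avoiding the starred vertices. The \emph{inside} of such
a cycle is the side not containing the face $i$.

Consider one of these cycles, of length $2\ell$, with $v$ vertices, $e$ edges and
$f$ faces strictly inside. We have $v-e+f=1$ and $4f=2e+2\ell$, so $f=v+\ell-1$.
The inside vertices are matched among themselves, so $v$ is even. The cycle
therefore changes the sign of the permutation by $(-1)^{\ell-1}=(-1)^f$.

Finally, $h$ changes by $\pm1$ across the edges of these cycles and is constant
across all other edges. So $h_j$ has the parity of the number of cycles with $j$
inside, and $|h|$ has the parity of the sum of the numbers $f$.
\end{proof}

\begin{proof}[Proof of the identity in Theorem~\ref{thm main}]
Write $\lambda\cdot\sigma=\sum_\alpha\lambda(\alpha)\sigma(\alpha)$. Expanding
the determinant in \eqref{eq det} gives one term
$\sgn\sigma\cdot t^{\lambda\cdot\sigma}$ for each state $\sigma$. By
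Lemmas~\ref{lem height} and~\ref{lem sign},
\[
\Delta_K\doteq\sum_h\sgn\sigma_h\cdot t^{\lambda\cdot\sigma_h}
\doteq\sum_h(-1)^{|h|}\,t^{\lambda\cdot\delta h}.
\]
The coefficient of $h_j$ in $\lambda\cdot\delta h$ is the sum of $\lambda$ over
the arrows entering $j$ minus its sum over the arrows leaving $j$. Each end of
$j$ contributes one arrow of each kind.

At an end where $j$ is the over-strand, the two corners lie on the same side of
the under-strand, and the contribution is $0$. At an end where $j$ is the
under-strand, recall that arrows turn clockwise. The entering arrow lies to the
left of $j$ if $j$ starts there, and to the right if $j$ ends there, so the
contribution is $1$ or $-1$ respectively. The coefficient of $h_j$ is therefore
the number $\varepsilon_j$ of \eqref{eq spec}. By \eqref{eq F},
\[
\Delta_K\doteq\sum_h\prod_j\bigl(-t^{\varepsilon_j}\bigr)^{h_j}=F_{T(i)}|_t .
\qedhere
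\]
\end{proof}

\section{Prime diagrams}\label{sect prime}

It remains to prove the two statements that assume $K$ prime. We may assume
$n\ge2$, since otherwise $T(i)=0$ and there is only one state. Markers are again
those of $\smin$.

\begin{lemma}\label{lem cycle}
If $K$ is prime, then every oriented cycle of $Q$ that avoids $i$ contains a
marker.
\end{lemma}

\begin{proof}
We may assume that the cycle $\gamma$ is simple. Let $D$ be the closed disk on
its right. Suppose $D$ contains $c$ crossing faces and $r$ region faces, of which
$s$ are starred, and let $k$ be the number of segments with exactly one end at
these $c$ crossings. Every arrow in $D$ lies on a crossing face in $D$. So $D$
has $4c$ arrows and $2c+k/2$ vertices. In particular $k$ is even, and Euler's
formula gives $c-r=k/2-1$.

The crossings in $D$ carry $c$ markers. Of these, $r-s$ lie in the regions in
$D$, and the others lie on $\gamma$. Hence $\gamma$ has $k/2-1+s$ markers.

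The four faces at $i$ lie on the same side of $\gamma$. If they are in $D$, then
$s=2$ and we are done. Otherwise there are crossings on both sides of $\gamma$,
and the $k$ segments form an edge cut of $K$. Then $k\ne0$ because $K$ is
connected, and $k\ne2$ because $K$ is prime. So $k\ge4$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm main}]
A path with $m$ markers acts on $T(i)$ by $e_r\mapsto e_{r-m}$. Let $\alpha$ be a
corner of $R$ at $p$. Then $\partial_\alpha W$ is the difference of the two paths
that complete $\alpha$ to $\omega_p$ and to $\omega_R$. If $R$ is unstarred, both
have $1-\smin(\alpha)$ markers. If $R$ is starred, both start at a segment of
level $0$. In either case $\partial_\alpha W$ acts as zero.

A path through $i$ acts as zero. By Lemma~\ref{lem cycle}, any other path has a
marker among every $2n$ consecutive arrows. So all sufficiently long paths act as
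zero. Hence $T(i)$ is a module over the completed path algebra, and it is
annihilated by the closed ideal that defines $B$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm lattice}]
Kauffman's order on states is generated by counterclockwise transpositions. The
transposition at $j$ moves markers from the two arrows leaving $j$ to the two
arrows entering $j$. Equivalently, it raises $h_j$ by one and fixes the other
coordinates of the height. So it enlarges the corresponding submodule.

Conversely, let $L\subset L'$ be submodules of $T(i)$. Since long paths act as
zero, $L'/L$ has a composition series with one-dimensional factors. Each step of
this series raises one coordinate of the height by one, and is thus a
transposition. The bijection is therefore an isomorphism of posets, and hence of
lattices.
\end{proof}

\begin{remark}
Primality was used here only to show that long paths act as zero, and some such
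hypothesis is needed. If $K=X[Y,a]$ with crossings in $Y$ and $d^X_a\ge1$, then
the two detours in the proof of Proposition~\ref{prop states} form a cycle that
acts as the identity on $T(i)_{a'}\ne0$.
\end{remark}

\section{Examples}\label{sect ex}

\begin{example}
Label the figure-eight knot as in \cite[Example 3.1]{BMS}. The crossing cycles
are $(1,3,8,4)$, $(8,5,7,4)$, $(2,5,3,6)$ and $(6,1,7,2)$. For $i=1$ we have
$K(0)=\{1,3,4,6,7\}$ and $K(1)=\{2,5,8\}$. The markers of $\smin$ are the arrows
$8\to4$, $5\to7$, $5\to3$ and $2\to6$. The heights vanish on $K(0)$ and are
subject to $0\le h_2,h_8\le h_5\le1$, so
\[
F_{T(1)}=1+y_5(1+y_2)(1+y_8).
\]
Substituting $y_2=y_8=-t$ and $y_5=-t^{-1}$ gives $-t^{-1}+3-t$.
\end{example}

\begin{example}
In the diagram of $10_{66}$ from \cite[Section 5]{BMS}, with $i=1$, the level
drops along eight arrows. The remaining two crossings are internal, with special
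arrows $19\to3$ and $4\to6$. These are the two arrows that carry the zero map
between one-dimensional spaces in the picture of $T(1)$ given there. The only
segments at which both outgoing arrows are marked are $4$ and $8$, so the linear
part of $F_{T(1)}$ is $y_4+y_8$, in agreement with \cite[Section 9]{BMS}.
\end{example}

\begin{thebibliography}{MMSV}

\bibitem[A]{A} J.~W. Alexander, Topological invariants of knots and links,
\emph{Trans. Amer. Math. Soc.} \textbf{30} (1928), 275--306.

\bibitem[ABS]{ABS} C.~A.-M. Anghel, K. Baur and R. Schiffler, Weighted Tait graph
models for the Alexander, the Jones, and the cluster $F$-polynomial,
arXiv:2612.22112.

\bibitem[BMS]{BMS} V. Bazier-Matte and R. Schiffler, Knot theory and cluster
algebras, \emph{Adv. Math.} \textbf{408} (2022), 108609; with addendum,
arXiv:2110.14740.

\bibitem[BMS3]{BMS3} V. Bazier-Matte and R. Schiffler, Knot theory and cluster
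algebra III: Posets, arXiv:2409.11287.

\bibitem[CKP]{CKP} \.{I}. \c{C}anak\c{c}{\i}, A. King and M. Pressland, Perfect
matching modules, dimer partition functions and cluster characters,
arXiv:2106.15924.

\bibitem[CFLM]{CFLM} G. Cerulli Irelli, D. Fiorenza, E. Landi and M. Matteucci,
A categorification of Kauffman states for planar graphs, arXiv:2605.19872.

\bibitem[CDR]{CDR} M. Cohen, O.~T. Dasbach and H.~M. Russell, A twisted dimer
model for knots, \emph{Fund. Math.} \textbf{225} (2014), 57--74.

\bibitem[GL]{GL} P.~M. Gilmer and R.~A. Litherland, The duality conjecture in
formal knot theory, \emph{Osaka J. Math.} \textbf{23} (1986), 229--247.

\bibitem[Ka]{Ka} P.~W. Kasteleyn, Graph theory and crystal physics, in
\emph{Graph Theory and Theoretical Physics}, Academic Press, 1967, 43--110.

\bibitem[K]{K} L.~H. Kauffman, \emph{Formal Knot Theory}, Mathematical Notes 30,
Princeton University Press, 1983.

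\bibitem[K2]{K2} L.~H. Kauffman, Remarks on formal knot theory,
arXiv:math/0605622.

\bibitem[MMSV]{MMSV} K. M\'esz\'aros, G. Musiker, M. Sherman-Bennett and
A. Vidinas, Dimer face polynomials in knot theory and cluster algebras,
arXiv:2408.11156.

\bibitem[P]{P} J. Propp, Lattice structure for orientations of graphs,
arXiv:math/0209005.

\bibitem[Th]{Th} W.~P. Thurston, Conway's tiling groups,
\emph{Amer. Math. Monthly} \textbf{97} (1990), 757--773.

\end{thebibliography}

\end{document}
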